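\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\m}{\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cok}{\operatorname{Coker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\idim}{\operatorname{inj.dim}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\lp}{{}^{\perp}}
\newcommand{\s}{\hfill$\blacksquare$\vskip10pt}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

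\begin{document}

\title[A criterion for reciprocity]{A criterion for the reciprocity of the monomorphism and perpendicular operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be finite-dimensional algebras and $T$ an arbitrary $A$-module. For $0<\gldim B<\infty$ we prove that $\Mon(B,\lp T)=\lp(B\otimes T)$ if and only if every map $f$ in $\lp T$ with $\Hom_A(f,T)$ surjective is a monomorphism. The same criterion holds over any algebra $B$, with ${}_BB$ replaced by a non-injective module of finite injective dimension and $\Mon$ by its relative version. This contains the reciprocity theorems of Song--Zhang, Zhang--Xiong, Zhang, and Gao--Zhang--Zhu.

We also determine the algebras $B$ over which the reciprocity holds for cotilting modules, and the monomial algebras, oriented cycles allowed, over which the theorem of Song and Zhang remains true. Finally, we give a $4$-dimensional algebra whose semi-Gorenstein-projective modules are projective, while its tensor square is not CM-free and, if the field is not algebraic over a finite field, not weakly Gorenstein.
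\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{} Let $A$ and $B$ be finite-dimensional algebras over a field $k$, and $\m=B\otimes_kA$. A subcategory $\mathcal X$ of $A$-mod gives rise to the monomorphism category $\Mon(B,\mathcal X)\subseteq\m$-mod. The basic example is the submodule category, which goes back to G. Birkhoff [B] and was developed by C. M. Ringel and M. Schmidmeier [RS]. For the path algebra $B=kQ$ of an acyclic quiver one obtains the category $\Mon(Q,\mathcal X)$ of [LZ] and [SZ]. The definition for arbitrary $B$ is due to W. Hu, X. H. Luo, B. L. Xiong and G. Zhou [HLXZ].

For an $A$-module $T$, put $\lp T=\{X\mid \Ext^i_A(X,T)=0,\ \forall\, i\ge1\}$. By {\it the reciprocity} we mean the equality
$$\Mon(B,\lp T)=\lp(B\otimes T).\eqno({\rm R})$$
Extending [Z1], K. Song and P. Zhang [SZ, Theorem 3.1] proved (R) for $B=kQ$, assuming that there is an exact sequence
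$$0\to T_m\to\cdots\to T_0\to D(A_A)\to0,\qquad T_j\in\add(T).\eqno(*)$$
Under the same assumption, (R) was obtained for acyclic quivers with monomial relations by Zhang and Xiong [ZX], and for all $B$ of finite global dimension by Zhang [Z2, Theorem 3.1].

A necessary and sufficient condition is known for the module $T={}_AA$. After work in [Z2] and [LZh], N. Gao, P. Zhang and S. Zhu [GZZ, Theorem 1.2] showed that, for $0<\gldim B<\infty$, (R) holds for $T=A$ exactly when $A$ is left weakly Gorenstein, i.e., when $\lp A$ equals the category $\GP(A)$ of Gorenstein-projective modules.

\subsection{} This paper gives a necessary and sufficient condition for every $T$. Call $T$ {\it detecting} if each $A$-map $f:X\to Y$ with $X,Y\in\lp T$ and with $\Hom_A(f,T)$ surjective is a monomorphism. Our main result (Theorem \ref{main}) says that
$$\mbox{\it if $0<\gldim B<\infty$, then {\rm (R)} holds if and only if $T$ is detecting.}$$
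In particular the validity of (R) is independent of such a $B$. More generally, for any algebra $B$ and any $B$-module $U$ we define a relative monomorphism category $\Mon_U(B,\mathcal X)$. If $0<\idim U<\infty$, then $\Mon_U(B,\lp T)=\lp(U\otimes T)$ if and only if $T$ is detecting.

A module satisfying $(*)$ is detecting, and ${}_AA$ is detecting if and only if $A$ is left weakly Gorenstein. So the theorem contains the results in 1.1. There are detecting modules of neither kind (see \ref{examples} and \ref{strict}). The closest precedent for our condition is [GZZ, Theorem 1.5], which shows that ${}_AA$ has such a property when $A$ is left weakly Gorenstein. A general $T$ need not be self-orthogonal, and has no theory of Gorenstein-projective modules attached to it. We use instead a truncation of complexes (Lemma \ref{complex}) and a pushout (Proposition \ref{pushout}).

\subsection{} The criterion has several consequences. If $\idim U<\infty$, then $U\otimes T$ is detecting if and only if $U$ and $T$ are. This extends the cotilting theorem [SZ, Theorem 4.1] to the injectively Wakamatsu tilting modules of H. Enomoto [En]. It also gives a converse: for $0<\gldim B<\infty$, a self-orthogonal module of finite injective dimension satisfies (R) only if it is cotilting (Theorem \ref{cotilt}).

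For $B$ of arbitrary global dimension, the three hypotheses ``cotilting'', ``$(*)$'' and ``detecting'' lead to three different answers (Theorem \ref{infinite}):
\begin{itemize}
\item (R) holds for one, equivalently every, cotilting module if and only if $\lp B=\add(B)$;
\item if $B^{op}$ is syzygy-finite, then (R) holds for all $(A,T)$ satisfying $(*)$ if and only if $B$ has no periodic right module;
\item if $B^{op}$ has finite finitistic dimension, then (R) holds for all $(A,T)$ with $T$ detecting if and only if $\gldim B<\infty$.
\end{itemize}
Both finiteness assumptions hold for every monomial algebra. We do not know whether they can be dropped.

Finally, it is known that $\GP(\m)=\Mon(B,\GP(A))$ if and only if $B$ is CM-free, provided that $A$ or $B$ is Gorenstein ([HLXZ, Theorem A]). We show that this proviso cannot be removed, and determine the monomial algebras $B$ for which the equality holds for all $A$. We also show that a tensor product of weakly Gorenstein algebras need not be weakly Gorenstein (Theorem \ref{gp}).

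\section{\bf Preliminaries on monomorphism categories}

This section sets up the relative monomorphism categories and the complexes used to study them.

\subsection{} Algebras are non-zero and finite-dimensional over $k$. Modules are finite-dimensional, and are left modules unless stated otherwise. We write $\otimes=\otimes_k$, $D=\Hom_k(-,k)$ and $\m=B\otimes A$. The letter $S$ always denotes the left $B$-module $B/\rad B$. We write $\Omega$ for the kernel of a projective cover, and $(-)^*$ for the dual with respect to the regular module.

A class of modules is {\it thick} if it is closed under direct summands and contains the third term of a short exact sequence whenever it contains the other two. The smallest thick class containing $T$ is $\thick(T)$. A module $T$ is {\it self-orthogonal} if $T\in\lp T$. It is {\it cotilting} if in addition $\idim T<\infty$ and $(*)$ holds.

For $B$-modules $N,U$ and $A$-modules $X,T$ there is the natural K\"unneth isomorphism ([CE, XI, Theorem 3.1])
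\begin{equation}\label{kunneth}
\Ext^n_\m(N\otimes X,U\otimes T)\cong\bigoplus_{i+j=n}\Ext^i_B(N,U)\otimes\Ext^j_A(X,T).
\end{equation}

\subsection{} Let $\mathcal X$ be a full additive subcategory of $A$-mod.

\begin{defn}
{\rm (i) ([HLXZ])} $\Mon(B,\mathcal X)$ consists of the $\m$-modules $X$ such that ${}_BX$ is projective and $V\otimes_BX\in\mathcal X$ for all right $B$-modules $V$.

{\rm (ii)} For a $B$-module $U$, $\Mon_U(B,\mathcal X)$ consists of the $\m$-modules $X$ such that ${}_BX\in\lp U$ and $DU\otimes_BX\in\mathcal X$.
\end{defn}

We have $\lp S=\add(B)$, every simple right $B$-module is a summand of $DS$, and $\lp T$ is closed under extensions and summands. Hence
\begin{equation}\label{monS}
\Mon(B,\lp T)=\Mon_S(B,\lp T).
\end{equation}
Let $B=kQ$ with $Q$ acyclic, and let $\delta_i:\bigoplus_{\alpha:j\to i}X_j\to X_i$ be the map given by the arrows ending at $i$. Then $\Tor_1^B(DS,X)=\bigoplus_i\Ker\delta_i$, $DS\otimes_BX=\bigoplus_i\cok\delta_i$, and $X_i=e_iB\otimes_BX$. So $\Mon(kQ,\lp T)$ is the category $\Mon(Q,\lp T)$ of [SZ].

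\subsection{} The following adjunction is standard; compare [SZ, Lemma 3.2] and [HLXZ, Section 2].

\begin{lem}\label{adj}
Let $P$ be a complex of projective $\m$-modules, $U$ a $B$-module and $T$ an $A$-module. Then $DU\otimes_BP$ is a complex of projective $A$-modules, $DT\otimes_AP$ is a complex of projective $B$-modules, and
$$\Hom_A(DU\otimes_BP,T)\cong\Hom_\m(P,U\otimes T)\cong\Hom_B(DT\otimes_AP,U).$$
Moreover, $D(DU\otimes_BP)\cong\Hom_B(P,U)$.
\end{lem}

\pf The $A$-module $DU\otimes_B\m\cong DU\otimes A$ is free. Since $U\otimes T\cong\Hom_k(DU,T)$, the first isomorphism is the tensor-Hom adjunction, and so is the last one. The assertions on $DT\otimes_AP$ follow by symmetry. \s

\subsection{} By a {\it projective complex} we mean a complex $P=(\cdots\to P_1\to P_0\to0)$ of projective modules in non-negative degrees. We say that $P$ is
\begin{itemize}
\item {\it a resolution}, if $H_i(P)=0$ for all $i\ge1$;
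\item {\it eventually exact}, if $H_i(P)=0$ for $i\gg0$;
\item {\it $W$-exact}, for a module $W$, if $H^i\Hom(P,W)=0$ for all $i\ge1$.
\end{itemize}
Thus a projective complex over $A$ is a resolution if and only if it is $D(A_A)$-exact. A projective complex over $\m$ is also one over $A$ and over $B$.

\begin{lem}\label{closure}
Let $P$ be a projective complex.

{\rm (i)} The modules $W$ such that $P$ is $W$-exact form a class closed under summands, extensions and cokernels of monomorphisms.

{\rm (ii)} The modules $W$ such that $H^i\Hom(P,W)=0$ for $i\gg0$ form a thick class.

{\rm (iii)} If $P$ is an eventually exact complex over $\m$ and $\idim{}_BU<\infty$, then $DU\otimes_BP$ is eventually exact.
\end{lem}

\pf (i) and (ii) follow from the long exact cohomology sequence. In (iii) we have $U\in\thick(D(B_B))$, so (ii) gives $H^i\Hom_B(P,U)=0$ for $i\gg0$. Now apply Lemma \ref{adj}. \s

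\section{\bf Reciprocity}

\subsection{} Our aim here is the following criterion. Detecting modules were defined in 1.2.

\begin{thm}\label{main}
Let $T$ be an arbitrary $A$-module.

{\rm (i)} If $0<\gldim B<\infty$, then $\Mon(B,\lp T)=\lp(B\otimes T)$ if and only if $T$ is detecting.

{\rm (ii)} If $B$ is any algebra and $U$ is a $B$-module with $0<\idim U<\infty$, then $\Mon_U(B,\lp T)=\lp(U\otimes T)$ if and only if $T$ is detecting.

If $B$ is semisimple, respectively if $U$ is injective, then the equality holds for every $T$.
\end{thm}

The ``if'' part of (i) for $T$ satisfying $(*)$ is [Z2, Theorem 3.1], and (i) for $T=A$ is [GZZ, Theorem 1.2(2),(3)].

\subsection{} We first pass from maps to complexes.

\begin{lem}\label{complex}
An $A$-module $T$ is detecting if and only if every eventually exact, $T$-exact projective complex is a resolution.
\end{lem}

\pf Let $T$ be detecting, and let $P$ be eventually exact and $T$-exact. Suppose that $P$ is not a resolution, and let $n\ge1$ be maximal with $H_n(P)\ne0$. Then $\cdots\to P_{n+1}\to P_n$ is a projective resolution of $X=\cok(P_{n+1}\to P_n)$, so
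$$\Ext_A^i(X,T)=H^{n+i}\Hom_A(P,T)=0,\quad\forall\, i\ge1.$$
Thus the differential induces a map $f:X\to P_{n-1}$ in $\lp T$. We have $\cok\Hom_A(f,T)=H^n\Hom_A(P,T)=0$, so $f$ is injective. But $\Ker f=H_n(P)\neq0$, a contradiction.

Conversely, let $f:X\to Y$ be a map in $\lp T$ with $\Hom_A(f,T)$ surjective. Lift $f$ to projective resolutions, and let $P$ be the mapping cone. Then $H_1(P)\cong\Ker f$, and $H_i(P)=0$ for $i\ge2$. The exact sequences
$$\Ext_A^{i-1}(Y,T)\to\Ext_A^{i-1}(X,T)\to H^i\Hom_A(P,T)\to\Ext_A^i(Y,T),\quad i\ge1,$$
show that $P$ is $T$-exact. By assumption $P$ is a resolution, so $\Ker f=0$. \s

\subsection{} The next two facts need no condition on $T$. They are the analogues of [SZ, Proposition 3.5 and Lemma 3.3]; see also [HLXZ, Lemma 3.5] and the proof of [Z2, Theorem 3.1].

\begin{prop}\label{cap}
For all $B$, $U$ and $T$ we have
$$\Mon_U(B,\lp T)=\{X\in\lp(U\otimes T)\mid {}_BX\in\lp U\}.$$
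If $P$ is a projective resolution of a $\m$-module $X$, then ${}_BX\in\lp U$ if and only if $DU\otimes_BP$ is a resolution.
\end{prop}

\pf The second assertion follows from $D(DU\otimes_BP)\cong\Hom_B(P,U)$. So if ${}_BX\in\lp U$, then $DU\otimes_BP$ is a projective resolution of $DU\otimes_BX$. Lemma \ref{adj} then gives $\Ext^i_A(DU\otimes_BX,T)\cong\Ext^i_\m(X,U\otimes T)$ for all $i$, which proves the first assertion. \s

\begin{lem}\label{SB}
We have $\lp(S\otimes T)\subseteq\lp(B\otimes T)$, with equality if $\gldim B<\infty$.
\end{lem}

\pf The module $B\otimes T$ has a finite filtration with factors in $\add(S\otimes T)$. If $\gldim B<\infty$, then $S\otimes T$ has a finite resolution by modules in $\add(B\otimes T)$. Apply Lemma \ref{closure}(i). \s

\subsection{} The following construction gives the necessity in Theorem \ref{main}. For $T=A$ and $B=k(\bullet\to\bullet)$, non-monic modules in $\lp\m$ were built from non-injective approximations in [Z2].

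\begin{prop}\label{pushout}
Assume that $0<\idim{}_BU<\infty$ and that $T$ is not detecting. Then there is $W\in\lp(U\otimes T)$ with ${}_BW\notin\lp U$.
\end{prop}

\pf Put $r=\idim U$ and $N=\Omega^{r-1}S$. Take an exact sequence $0\to L\xrightarrow{g}F\to N\to0$ with $F$ projective. Then $\Ext_B^1(N,U)\cong\Ext_B^r(S,U)\ne0$, and $L\in\lp U$.

Choose $f:X\to Y$ in $\lp T$ with $\Hom_A(f,T)$ surjective and $K=\Ker f\ne0$. Since $g$ is injective, we have an exact sequence of $\m$-modules
$$0\to L\otimes X\xrightarrow{\ \theta\ }(F\otimes X)\oplus(L\otimes Y)\to W\to0,\qquad\theta=\binom{g\otimes1}{1\otimes f}.$$
By \eqref{kunneth} the first two terms lie in $\lp(U\otimes T)$. Also by \eqref{kunneth}, the map $\Hom_\m(1\otimes f,U\otimes T)$ is identified with $1\otimes\Hom_A(f,T)$, which is surjective. Hence $\Hom_\m(\theta,U\otimes T)$ is surjective, and the long exact sequence gives $W\in\lp(U\otimes T)$.

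Write $X=K\oplus X'$ as vector spaces. As a $B$-map, $\theta$ is the direct sum of $g\otimes1:L\otimes K\to F\otimes K$ and a map $L\otimes X'\to(F\otimes X')\oplus(L\otimes Y)$. So $N\otimes K$ is a direct summand of ${}_BW$, and $\Ext^1_B(W,U)\ne0$. \s

\subsection{Proof of Theorem \ref{main}.} We begin with (ii). Let $T$ be detecting, and let $P$ be a projective resolution of $X\in\lp(U\otimes T)$. The projective complex $DU\otimes_BP$ is $T$-exact by Lemma \ref{adj}, and eventually exact by Lemma \ref{closure}(iii). By Lemma \ref{complex} it is a resolution. So Proposition \ref{cap} gives the equality.

If $T$ is not detecting, the equality fails by Proposition \ref{pushout}. If $U$ is injective, then $\lp U=B$-mod, and the equality holds for all $T$ by Proposition \ref{cap}.

For (i), and for semisimple $B$, take $U=S$. We have $\idim S=\gldim B$, so the assertions follow from \eqref{monS} and Lemma \ref{SB}. \s

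\subsection{}\label{examples} Here are some ways to check the condition.

(a) A module $T$ is detecting if $D(A_A)$ can be obtained from $T$ by taking summands, extensions and cokernels of monomorphisms. This follows from Lemmas \ref{closure}(i) and \ref{complex}. It covers every $T$ satisfying $(*)$. It also covers $T=A/\rad A$, which satisfies $(*)$ only when $A$ is semisimple.

(b) A module $T$ is detecting if each $X\in\lp T$ embeds in some $T^n$. Indeed, such an embedding factors through any $f:X\to Y$ with $\Hom_A(f,T)$ surjective.

Over a hereditary algebra $A$ the answer is explicit.

\begin{cor}
Let $A$ be hereditary and $0<\gldim B<\infty$. Then {\rm (R)} holds if and only if there is no non-zero $A$-module $K$ with $\Hom_A(K,T)=0=\Ext^1_A(K,T)$.
\end{cor}

\pf If there is such a $K$, the map $K\to0$ shows that $T$ is not detecting. Suppose that there is none. A projective complex $P$ over $A$ is quasi-isomorphic to the sum of its shifted homology modules, so
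$$H^n\Hom_A(P,T)\cong\Hom_A(H_n(P),T)\oplus\Ext^1_A(H_{n-1}(P),T).$$
Hence every $T$-exact $P$ is a resolution, and $T$ is detecting. \s

\section{\bf Reciprocity and cotilting theory}

\subsection{} Following [En], a self-orthogonal module $T$ is {\it injectively Wakamatsu tilting} if each $X\in\lp T$ admits an exact sequence
\begin{equation}\label{cogen}
0\to X\to T_0\to X'\to0,\qquad T_0\in\add(T),\quad X'\in\lp T.
\end{equation}
In this section we prove the following.

\begin{thm}\label{cotilt}
Let $T$ be an $A$-module, and $U$ a $B$-module with $\idim U<\infty$.

{\rm (i)} $U\otimes T$ is detecting if and only if $U$ and $T$ are detecting.

{\rm (ii)} Let $U$ be cotilting and not injective, and let $T$ be self-orthogonal. Then the following are equivalent:

\quad{\rm (a)} $\Mon_U(B,\lp T)=\lp(U\otimes T)$;

\quad{\rm (b)} $T$ is injectively Wakamatsu tilting;

\quad{\rm (c)} $U\otimes T$ is injectively Wakamatsu tilting.

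\noindent In this case, every injectively Wakamatsu tilting $\m$-module $L$ with $\lp L=\Mon_U(B,\lp T)$ satisfies $\add(L)=\add(U\otimes T)$.

{\rm (iii)} If in {\rm (ii)} also $\idim T<\infty$, then {\rm (a)} holds if and only if $T$ is cotilting, if and only if $U\otimes T$ is cotilting.
\end{thm}

If $\gldim B<\infty$, then ${}_BB$ is cotilting and $\lp B=\lp S$. So $\Mon_B(B,\lp T)=\Mon(B,\lp T)$ by Proposition \ref{cap} and Lemma \ref{SB}. Taking $U=B=kQ$ thus gives [SZ, Theorem 4.1] together with its converse.

\subsection{} We need a description of the self-orthogonal detecting modules. Part (ii) below belongs to the theory of [ABu] and [AR]; we recall the argument.

\begin{lem}\label{wak}
{\rm (i)} A module is injectively Wakamatsu tilting if and only if it is self-orthogonal and detecting.

{\rm (ii)} A module is cotilting if and only if it is injectively Wakamatsu tilting of finite injective dimension.
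\end{lem}

\pf (i) The ``only if'' part is \ref{examples}(b). Let $T$ be self-orthogonal and detecting, and let $f:X\to T_0$ be a left $\add(T)$-approximation of $X\in\lp T$. Then $T_0\in\lp T$ and $\Hom_A(f,T)$ is surjective, so $f$ is injective. The long exact sequence gives $\cok f\in\lp T$.

(ii) The ``only if'' part follows from (i) and \ref{examples}(a). Conversely, since $\idim T<\infty$, every module has a finite resolution by modules in $\lp T$. The category $\lp T$ is closed under extensions, and has the cogenerator $\add(T)$ in the sense of \eqref{cogen}. Under these conditions [ABu, Theorem 1.1] gives an exact sequence $0\to Y\to X\to D(A_A)\to0$, where $X\in\lp T$ and $Y$ has a finite resolution by modules in $\add(T)$. Dimension shifting gives $\Ext_A^1(\lp T,Y)=0$, and hence $\Ext_A^1(\lp T,X)=0$. So the sequence \eqref{cogen} for $X$ splits. Thus $X\in\add(T)$, and $(*)$ holds. \s

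\subsection{Proof of Theorem \ref{cotilt}.} (i) Let $U$ and $T$ be detecting, and let $P$ be an eventually exact, $(U\otimes T)$-exact projective complex over $\m$. By Lemmas \ref{adj} and \ref{closure}(iii), $DU\otimes_BP$ is $T$-exact and eventually exact. So it is a resolution, by Lemma \ref{complex}. By Lemma \ref{adj} this says that $P$ is $U$-exact as a projective complex over $B$. Since $U$ is detecting, $P$ is a resolution. Hence $U\otimes T$ is detecting.

Conversely, let $U\otimes T$ be detecting, and let $f$ be a map in $\lp T$ with $\Hom_A(f,T)$ surjective. By \eqref{kunneth}, $1_B\otimes f$ is a map in $\lp(U\otimes T)$ and $\Hom_\m(1_B\otimes f,U\otimes T)$ is surjective. So $1_B\otimes f$ is injective, and hence so is $f$. Thus $T$ is detecting, and by symmetry so is $U$.

(ii) The module $U$ is detecting, and $U\otimes T$ is self-orthogonal by \eqref{kunneth}. By Theorem \ref{main}, part (i) and Lemma \ref{wak}(i), each of (a), (b), (c) is equivalent to $T$ being detecting.

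Let $L$ and $L'$ be injectively Wakamatsu tilting with $\lp L=\lp L'$. Since $L\in\lp L'$, there is an exact sequence $0\to L\to L_0'\to X'\to0$ with $L_0'\in\add(L')$ and $X'\in\lp L$. It splits, so $L\in\add(L')$. By symmetry $\add(L)=\add(L')$.

(iii) The tensor product of injective resolutions shows that $\idim(U\otimes T)<\infty$. Now use (ii) and Lemma \ref{wak}(ii). \s

\subsection{} Splicing the sequences \eqref{cogen} shows that $A$ is left weakly Gorenstein if and only if ${}_AA$ is injectively Wakamatsu tilting, as observed in [En]. By Lemma \ref{wak} this means that ${}_AA$ is detecting. If $B$ is Gorenstein, then ${}_BB$ is cotilting. So Theorem \ref{cotilt} extends [GZZ, Theorem 1.2] from finite global dimension to Gorenstein algebras. (For the Gorenstein-projective $\m$-modules in this situation, see D. Shen [Sh].)

\begin{cor}\label{wg}
Let $B$ be Gorenstein. Then $B\otimes A$ is left weakly Gorenstein if and only if $A$ is. If $B$ is not self-injective, this is also equivalent to $\lp\m=\Mon_B(B,\lp A)$.
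\end{cor}

\section{\bf Reciprocity in infinite global dimension}

\subsection{} A non-zero module $N$ is {\it periodic} if $\Omega^pN\cong N$ for some $p\ge1$. We allow $N$ to have projective summands. We say that $B^{op}$ is {\it syzygy-finite} if there are $m\ge0$ and a right module $G$ such that $\Omega^mV\in\add(G)$ for all right $B$-modules $V$. The {\it finitistic dimension} of $B^{op}$ is the supremum of the finite projective dimensions of right $B$-modules. It is finite if $B^{op}$ is syzygy-finite.

Over a monomial algebra, second syzygies are direct sums of modules generated by paths ([ZH]). So monomial algebras are syzygy-finite on both sides. Acyclic complexes below are indexed by $\mathbb Z$, and have finite-dimensional terms.

\begin{thm}\label{infinite}
Let $B$ be an arbitrary algebra.

{\rm (i)} For a cotilting $A$-module $T$, {\rm (R)} holds if and only if $\lp B=\add(B)$.

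{\rm (ii)} Consider the following conditions:

\quad{\rm (a)} every acyclic complex of projective right $B$-modules is contractible;

\quad{\rm (b)} {\rm (R)} holds for all $A$ and all detecting $T$ with $D(A_A)\in\thick(T)$;

\quad{\rm (c)} {\rm (R)} holds for all $A$ and all $T$ satisfying $(*)$;

\quad{\rm (d)} $B$ has no periodic right module.

\noindent Then ${\rm (a)}\Rightarrow{\rm (b)}\Rightarrow{\rm (c)}\Rightarrow{\rm (d)}$. If $B^{op}$ is syzygy-finite, all four are equivalent.

{\rm (iii)} Assume that $B^{op}$ has finite finitistic dimension. Then {\rm (R)} holds for all $A$ and all detecting $T$ if and only if $\gldim B<\infty$. Likewise, $\Mon_U(B,\lp T)=\lp(U\otimes T)$ for all $A$ and all detecting $T$ if and only if $\idim U<\infty$.
\end{thm}

The reciprocity theorems recalled in 1.1 all assume $\gldim B<\infty$.

\subsection{} We compare each side of (R) with $\lp(S\otimes T)$.

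\begin{lem}\label{left}
If $T$ is detecting and $D(A_A)\in\thick(T)$, then $\Mon(B,\lp T)=\lp(S\otimes T)$ for every $B$.
\end{lem}

\pf Let $P$ be a projective resolution of $X\in\lp(S\otimes T)$. Then $DS\otimes_BP$ is $T$-exact by Lemma \ref{adj}. It is eventually exact by Lemma \ref{closure}(ii), and so it is a resolution by Lemma \ref{complex}. Apply Proposition \ref{cap} and \eqref{monS}. \s

\begin{lem}\label{right}
We have $\lp(B\otimes T)=\lp(S\otimes T)$ in each of the following cases:

{\rm (i)} $\lp B=\add(B)$ and $\idim T<\infty$;

{\rm (ii)} every acyclic complex of projective right $B$-modules is contractible.
\end{lem}

\pf Let $P$ be a projective resolution of $X\in\lp(B\otimes T)$, and put $C=DT\otimes_AP$. By Lemma \ref{adj}, $C$ is a $B$-exact projective complex over $B$. By Lemmas \ref{adj} and \ref{SB}, it suffices to show that $C$ is $S$-exact.

(i) By Lemma \ref{closure}(iii), with $A$ and $B$ interchanged, $C$ is eventually exact. The module ${}_BB$ is detecting by \ref{examples}(b). So $C$ is a resolution of a module in $\lp B=\add(B)$, and is therefore $S$-exact.

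(ii) Put $N=H^0(C^*)$. Then $0\to N\to C_0^*\to C_1^*\to\cdots$ is exact. Splicing it with a projective resolution of $N$ gives an acyclic complex of projective right modules, which is contractible. So the sequence is split exact. Hence $\Hom_B(C,S)\cong C^*\otimes_BS$ has no cohomology in positive degrees. \s

\subsection{}\label{pairs} If $\Omega^pN\cong N\ne0$, then $N'=\bigoplus_{i=0}^{p-1}\Omega^iN$ satisfies $\Omega N'\cong N'$. Let $F$ be the projective cover of $N'$, and let $d$ be the composite $F\to N'\cong\Omega N'\subseteq F$. Thus a periodic module yields a projective module $F$ and an endomorphism $d$ with
\begin{equation}\label{pair}
F\ne0,\qquad\Ker d=\Ima d\subseteq\rad F.
\end{equation}

\begin{lem}\label{periodic}
Let $B^{op}$ be syzygy-finite. If there is a non-contractible acyclic complex of projective right $B$-modules, then $B$ has a periodic right module.
\end{lem}

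\pf Write $\approx$ for isomorphism up to projective summands. Number the cycle modules $Z_n$ of the complex so that $Z_n\approx\Omega Z_{n+1}$ and $Z_0$ is not projective. Then no $Z_n$ with $n\ge0$ is projective. All $Z_n$ lie in $\add(G\oplus B)$, with $G$ as in 5.1.

Write $Z_n=Z_n'\oplus Z_n''$, where $Z_n''$ has finite projective dimension and every indecomposable summand of $Z_n'$ has infinite projective dimension. The syzygy of each such summand again has infinite projective dimension. So the number of indecomposable summands of $Z'_n$, counted with multiplicity, does not increase with $n$. Hence the $Z_n'$ with $n\ge0$ fall into finitely many isomorphism classes.

Let $t$ bound the finite projective dimensions in $\add(G\oplus B)$. Then $Z_n\approx\Omega^tZ_{n+t}\approx\Omega^tZ'_{n+t}$. Therefore $Z_n\approx Z_{n+p}$ for some $n\ge0$ and $p\ge1$. For $Z=Z_{n+p}$ we get $\Omega^pZ\approx Z$, and so $\Omega^p(\Omega Z)\cong\Omega Z\ne0$. \s

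\subsection{} The last part of the theorem rests on the following construction.

\begin{prop}\label{test}
Assume that $B^{op}$ has finitistic dimension $n<\infty$, and put $M=\Omega^nS$. Then there are an algebra $A$, a detecting $A$-module $T$ and a $\m$-module $X$ such that ${}_BX\cong B\oplus M$ and $X\in\lp(U\otimes T)$ for all $B$-modules $U$.
\end{prop}

\pf Let $A=\left(\begin{smallmatrix}k&M\\0&B^{op}\end{smallmatrix}\right)$. An $A$-module is a triple $Z=(Y,W,\varphi)$, where $Y$ is a right $B$-module, $W$ is a vector space, and $\varphi:Y\otimes_BM\to W$ is linear. The projective modules are the sums $(F,F\otimes_BM,{\rm id})\oplus(0,W,0)$ with $F_B$ projective. Put
$$T=I\oplus T',\qquad I=(D({}_BB),0,0),\qquad T'=(0,k,0).$$
There are natural isomorphisms
\begin{equation}\label{homs}
\Hom_A(Z,I)\cong DY,\qquad\Hom_A(Z,T')\cong D\cok\varphi.
\end{equation}
In particular $I$ is injective.

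Let $(Y_\bullet,W_\bullet,\varphi_\bullet)$ be a projective resolution of $Z$. Then $Y_\bullet$ is a projective resolution of $Y$, and $W_\bullet$ is a resolution of $W$. The exact sequence of complexes $0\to Y_\bullet\otimes_BM\to W_\bullet\to\cok\varphi_\bullet\to0$ gives
$$D\Ext_A^1(Z,T')\cong\Ker\varphi,\qquad D\Ext_A^{i+1}(Z,T')\cong\Tor_i^B(Y,M)\cong\Tor^B_{i+n}(Y,S)\quad(i\ge1).$$
So $Z\in\lp T$ if and only if $\varphi$ is injective and $Y$ has projective dimension at most $n$.

To see that $T$ is detecting, let $(g,h):(Y,W,\varphi)\to(Y',W',\varphi')$ be a map in $\lp T$ which becomes surjective under $\Hom_A(-,T)$. By \eqref{homs}, both $g$ and the induced map $\cok\varphi\to\cok\varphi'$ are injective. The module $\cok g$ has finite projective dimension, hence projective dimension at most $n$. So $\Tor_1^B(\cok g,M)=0$, and $g\otimes_BM$ is injective. Since $\varphi$ and $\varphi'$ are injective, the Snake Lemma shows that $h$ is injective.

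Finally, let $X=(B,M,{\rm id})$. This is a projective $A$-module. Left multiplication by $B$ makes it a $\m$-module with ${}_BX=B\oplus M$. By \eqref{homs} we have $DT\otimes_AX\cong D\Hom_A(X,T)\cong B$ as left $B$-modules. A projective resolution $P$ of ${}_\m X$ splits over $A$, so $DT\otimes_AP$ is a projective resolution of ${}_BB$. It is therefore $U$-exact for every $U$, and $X\in\lp(U\otimes T)$ by Lemma \ref{adj}. \s

\subsection{Proof of Theorem \ref{infinite}.} A module satisfying $(*)$ is detecting and has $D(A_A)\in\thick(T)$.

(i) The ``if'' part follows from Lemmas \ref{left} and \ref{right}(i). Conversely, assume (R) and let $N\in\lp B$. Then $N\otimes A\in\lp(B\otimes T)$ by \eqref{kunneth}. So $N\otimes A$ is projective over $B$, and hence so is $N$.

(ii) Lemmas \ref{left} and \ref{right}(ii) give ${\rm (a)}\Rightarrow{\rm (b)}$, and ${\rm (b)}\Rightarrow{\rm (c)}$ is clear. In the syzygy-finite case, Lemma \ref{periodic} gives ${\rm (d)}\Rightarrow{\rm (a)}$.

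For ${\rm (c)}\Rightarrow{\rm (d)}$, suppose that $B$ has a periodic right module. Take $(F,d)$ as in \eqref{pair}, and put $N=\cok d$, which is not projective. Let $A=k[\varepsilon]/(\varepsilon^2)$ and $T=A\oplus k$. Then $T$ satisfies $(*)$. The category $\lp T$ consists of the free $A$-modules, that is, of the modules on which $\Ker\varepsilon=\Ima\varepsilon$.

Let $X=F^*$, with $\varepsilon$ acting as $d^*$. Then ${}_BX$ is projective, and $V\otimes_BX\cong\Hom_B(F,V)$ for each right $B$-module $V$. Since $\cdots\xrightarrow{d}F\xrightarrow{d}F$ is a projective resolution of $N$, on $V\otimes_BX$ we have
$$\Ker\varepsilon/\Ima\varepsilon\cong\Ext^1_B(N,V).$$
This vanishes for $V=D({}_BB)$, so $X\in\Mon_B(B,\lp T)\subseteq\lp(B\otimes T)$ by Proposition \ref{cap}. It is non-zero for some $V$, so $X\notin\Mon(B,\lp T)$. Hence (c) fails.

(iii) The ``if'' parts are in Theorem \ref{main}. For the converses take $A$, $T$ and $X$ from Proposition \ref{test}. If (R) holds, then $\Omega^nS$ is projective, so $\gldim B\le n$. If $\Mon_U(B,\lp T)=\lp(U\otimes T)$, then $\Omega^nS\in\lp U$, so $\idim U\le n$. \s

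\subsection{}\label{strict} The three classes of algebras in Theorem \ref{infinite} are distinct. Let $B=k[x,y]/(x,y)^2$. Every syzygy is semisimple and $\Omega(k^r)=k^{2r}$, so there is no periodic module. Thus the theorem of Song and Zhang holds over $B$, although $\gldim B=\infty$. On the other hand, the algebra $E$ of the next section has $\lp E=\add(E)$ and has a periodic right module.

For $B=k[x,y]/(x,y)^2$, the module $T$ of Proposition \ref{test} violates (R). By Theorem \ref{infinite}(ii) it is a non-projective detecting module with $D(A_A)\notin\thick(T)$. Nevertheless, by Theorem \ref{main}, $\Mon(Q,\lp T)=\lp(kQ\otimes T)$ for every acyclic quiver $Q$.

\section{\bf Gorenstein-projective modules over tensor products}

\subsection{} A {\it complete projective resolution} is an acyclic complex $C$ of projective modules such that $C^*$ is acyclic. The cokernels of the differentials of such complexes are the Gorenstein-projective modules; they are reflexive. An algebra is {\it CM-free} if all of them are projective.

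Let $E$ be the algebra with radical square zero whose quiver has vertices $1,2$, a loop $\alpha$ at $1$, and an arrow $\beta:2\to1$. It has basis $e_1,e_2,\alpha,\beta$, with $\alpha=e_1\alpha e_1$ and $\beta=e_1\beta e_2$.

\begin{thm}\label{gp}
{\rm (i)} If all acyclic complexes of projective left, and of projective right, $B$-modules are contractible, then $\GP(B\otimes A)=\Mon(B,\GP(A))$ for all $A$. If $B$ has a periodic left or right module, then this equality fails for $A=E$. In particular, for a monomial algebra $B$, it holds for all $A$ if and only if $B$ has no periodic module on either side.

{\rm (ii)} The algebra $E$ is CM-free, and left and right weakly Gorenstein. The algebra $E\otimes E$ is not CM-free. If $k$ contains a non-zero element $q$ which is not a root of unity, then $E\otimes E$ is neither left nor right weakly Gorenstein.
\end{thm}

Taking $A=B=E$ shows that the Gorenstein hypothesis in [HLXZ, Theorem A] cannot be removed. It also shows that Theorem \ref{cotilt}(i) fails without $\idim U<\infty$, and that Corollary \ref{wg} fails if $B$ is only weakly Gorenstein.

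\subsection{} The CM-freeness of $E$ is a special case of a theorem of X. W. Chen [C]. We check directly what we need.

\begin{lem}\label{E}
On either side, $\lp E=\add(E)$ and $E$ has a periodic module.
\end{lem}

\pf Both $Ee_1$ and $Ee_2$ have radical isomorphic to the simple module $S_1$. So $\Omega S_1\cong S_1$, and $S_1$ is a summand of $\Omega N$ for every non-projective left module $N$. Every map $Ee_1\to Ee_2$ vanishes on the radical, so $\Ext_E^1(S_1,Ee_2)\ne0$. Hence $\Ext^2_E(N,E)\ne0$.

On the right, the simple module $S_2'=e_2E$ is projective, and $\rad(e_1E)\cong S_1'\oplus S_2'$. So $S_1'\oplus S_2'$ is periodic, and $\Ext^1_E(S_1',e_2E)\ne0$. Let $N$ be a non-projective right module. Then $\Omega N$ is semisimple. If it is projective, then $\Ext_E^1(N,E)\ne0$. Otherwise it has $S_1'$ as a summand, and $\Ext_E^2(N,E)\ne0$. \s

\subsection{} The next complex is formed like a tensor product of matrix factorizations (cf. [Y]). One factor makes it acyclic, and the other makes its dual acyclic.

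\begin{lem}\label{mf}
If one of $A$ and $B$ has a periodic left module and the other has a periodic right module, then $B\otimes A$ is not CM-free.
\end{lem}

\pf By symmetry we may assume that the left module is over $B$. By \ref{pairs} there are a projective left $B$-module $F$ and a projective left $A$-module $G$, with endomorphisms $d$ and $g$, such that $(F,d)$ and $(G^*,g^*)$ satisfy \eqref{pair}. Choose $k$-linear maps $h$ on $F$ and $h'$ on $G^*$ with $dh+hd=1$ and $g^*h'+h'g^*=1$. For $n\in\mathbb Z$ put
$$C_n=F\otimes G,\qquad\partial_n=d\otimes1+(-1)^n\,1\otimes g:\ C_n\to C_{n-1}.$$
Then $\partial_n\partial_{n+1}=0$. The maps $h\otimes1$ form a $k$-linear contraction of $C$. The maps $(-1)^n\,1\otimes h':C_n^*\to C_{n-1}^*$ form a $k$-linear contraction of $C^*$. So $C$ is a complete projective resolution. Since $C_n\ne0$ and $\Ima\partial_n\subseteq\rad C_{n-1}$ for all $n$, its cokernels are not projective. \s

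\subsection{} To produce cohomology in only two degrees we use the powers of $q$. This device is familiar from the examples of D. A. Jorgensen and L. M. \c Sega [JS] and of Ringel and Zhang [RZ]. Here $q$ occurs in the complex, and not in the relations of the algebra.

Put $\Gamma=E\otimes E$ and $e_{ij}=e_i\otimes e_j$. Put
$$x=\alpha\otimes e_1,\quad y=e_1\otimes\alpha,\quad u=e_1\otimes\beta,\quad v=\beta\otimes e_1,\quad x'=\alpha\otimes e_2,\quad y'=e_2\otimes\alpha.$$
Then
\begin{equation}\label{rel}
x^2=y^2=x'^2=y'^2=yu=xv=0,\quad xy=yx,\quad xu=ux',\quad yv=vy'.
\end{equation}
For $n\in\mathbb Z$ let $C_n=\Gamma e_{11}\oplus\Gamma e_{11}\oplus\Gamma e_{12}\oplus\Gamma e_{21}$, written as rows. Let $\partial_n:C_n\to C_{n-1}$ be right multiplication by
$$M_n=\begin{pmatrix}x+sy&0&su&v\\0&x+sqy&su&q^nv\\0&0&x'&0\\0&0&0&sy'\end{pmatrix},\qquad s=(-1)^n.$$

\begin{prop}\label{example}
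Assume that $q\ne0$ is not a root of unity. Then $C$ is an acyclic complex. The right $\Gamma$-module $H^n=\Ker\partial_{n+1}^*/\Ima\partial_n^*$ is isomorphic to $e_{22}\Gamma$ for $n=0,-1$, and is zero otherwise.
\end{prop}

\pf By \eqref{rel} the diagonal entries of $M_{n+1}M_n$ vanish. Its entries $(1,3)$ and $(2,3)$ equal $s(xu-ux')=0$. Its entries $(1,4)$ and $(2,4)$ equal $s(vy'-yv)=0$ and $sq^{n+1}(vy'-yv)=0$. The other entries are visibly zero. So $C$ is a complex.

Each of the four summands of $C_n$ has dimension $4$, and the corresponding diagonal entry of $M_n$ acts on it with rank $2$. Since $M_n$ is triangular, every $\partial_n$ has rank at least $8$. As $\dim C_n=16$, the complex $C$ is acyclic.

The module $C_n^*$ consists of the columns in $e_{11}\Gamma\oplus e_{11}\Gamma\oplus e_{12}\Gamma\oplus e_{21}\Gamma$, and $\partial_n^*:C_{n-1}^*\to C_n^*$ is left multiplication by $M_n$. As a complex of vector spaces, $C^*=\bigoplus_{i,j} C^*e_{ij}$. The four coordinates of $C_n^*e_{ij}$ have the following bases.
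$$\begin{array}{c|c|c|c}
&\mbox{first and second}&\mbox{third}&\mbox{fourth}\\ \hline
e_{11}&e_{11},\ x,\ y,\ xy&-&-\\
e_{12}&u,\ xu&e_{12},\ x'&-\\
e_{21}&v,\ yv&-&e_{21},\ y'\\
e_{22}&\beta\otimes\beta&\beta\otimes e_2&e_2\otimes\beta
\end{array}$$
In the first three rows, each diagonal entry of $M_n$ acts on its coordinate with rank half the dimension of that coordinate. As above, $C^*e_{11}$, $C^*e_{12}$ and $C^*e_{21}$ are acyclic.

In the last row the diagonal entries act as zero, and $u(\beta\otimes e_2)=\beta\otimes\beta=v(e_2\otimes\beta)$. So on $C^*e_{22}$ the map $\partial_n^*$ has the $4\times4$ matrix
$$\begin{pmatrix}0&N_n\\0&0\end{pmatrix},\qquad N_n=\begin{pmatrix}s&1\\s&q^n\end{pmatrix}.$$
Now $\det N_n=s(q^n-1)$. So $N_n$ has rank $2$ for $n\ne0$, and $N_0$ has rank $1$. Hence $H^n=H^ne_{22}$ has dimension $4-\operatorname{rank}N_n-\operatorname{rank}N_{n+1}$, which is $1$ for $n=0,-1$ and $0$ otherwise. Since $e_{22}\Gamma=ke_{22}$, the assertion follows. \s

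\subsection{Proof of Theorem \ref{gp}.} (i) We use two facts from [HLXZ, Section 4], valid for all $A$ and $B$:
$$\Mon(B,\add(A))=\add(\m),\qquad\Mon(B,\GP(A))\subseteq\GP(\m).$$

Assume that the acyclic complexes of projective $B$-modules are contractible on both sides. Let $C$ be a complete projective resolution over $\m$, and $X=\cok(C_1\to C_0)$. Then $C$ and $C^*$ are contractible over $B$. So ${}_BX$ is projective. For each right $B$-module $V$, the complex $V\otimes_BC$ of projective $A$-modules is acyclic, and has $V\otimes_BX$ as a cokernel. By Lemma \ref{adj},
$$\Hom_A(V\otimes_BC,A)\cong\Hom_\m(C,DV\otimes A)\cong C^*\otimes_BDV,$$
which is also acyclic. Thus $V\otimes_BX\in\GP(A)$, and $X\in\Mon(B,\GP(A))$.

Now let $B$ have a periodic left or right module. By Lemma \ref{E} we have $\Mon(B,\GP(E))=\Mon(B,\add(E))=\add(B\otimes E)$. But $B\otimes E$ is not CM-free, by Lemmas \ref{E} and \ref{mf}. The assertion on monomial algebras follows by applying Lemma \ref{periodic} on both sides.

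(ii) The assertions on $E$ follow from Lemma \ref{E}, and $\Gamma=E\otimes E$ is not CM-free by Lemma \ref{mf}. Let $C$ be the complex of Proposition \ref{example}.

Put $X=\cok\partial_1$. Then $\Ext_\Gamma^i(X,\Gamma)=H^i=0$ for $i\ge1$. The module $X^*=\Ker\partial_1^*$ maps onto the projective module $H^0\cong e_{22}\Gamma$. So $\Gamma e_{22}$ is a direct summand of $X^{**}$, and $e_{22}X^{**}\ne0$. But $e_{22}X=0$, because $e_{22}C_0=0$. Thus $X\in\lp\Gamma$ is not reflexive, and $\Gamma$ is not left weakly Gorenstein.

Put $Y=\cok(\partial_{-1}^*:C_{-2}^*\to C_{-1}^*)$. Since $H^n=0$ for $n\le-2$, the complex $\cdots\to C_{-2}^*\to C_{-1}^*$ is a projective resolution of $Y$. Since $C$ is acyclic, $\Ext_\Gamma^i(Y,\Gamma)=0$ for $i\ge1$, and $Y^*=\Ker\partial_{-1}=\Ima\partial_0$. So the kernel of the canonical map $Y\to Y^{**}$ is $\Ker\partial_0^*/\Ima\partial_{-1}^*=H^{-1}\ne0$. Thus $Y$ is not reflexive, and $\Gamma$ is not right weakly Gorenstein. \s

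\end{document}
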